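\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dm}{\operatorname{div}_\mu}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Bi-Kolmogorov type operators:\\ domain characterization with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\Delta-\nabla\phi\cdot\nabla$ be the Kolmogorov operator of a probability measure
$d\mu=e^{-\phi}dx$ on $\R^N$, with $\nabla\phi\in L^r_{\rm loc}$ for some $r>N$, $r\ge2$.
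Suppose that near infinity the trace norm of $D^2\phi$ is at most $\kappa|\nabla\phi|^2+C$.
For $N\ge1$, $k\ge2$, $1<p<\infty$ and $\kappa<\min\{1,p-1\}/((2k-1)p-1)$ we give a necessary
and sufficient condition for the domain of $L^k$ in $L^p_\mu$ to be $W^{2k,p}_\mu$, and we show
that the bound on $\kappa$ is optimal. The same holds for $k=1$ and $p\le2$. In $L^2_\mu$ the
optimal constants for $L$ and for the bi-Kolmogorov operator $L^2$ are therefore $1$ and $1/5$.
We also prove the sharp weighted Rellich inequality with no assumption on $D^2\phi$ and no
gradient remainder.
\end{abstract}

\section{Introduction}

This article is about the domains of the powers of the Kolmogorov operator
\[
Lu=\Delta u+\frac{\nabla\mu}{\mu}\cdot\nabla u=\Delta u-\nabla\phi\cdot\nabla u,
\]
where $\mu=e^{-\phi}$ is the density of a probability measure $d\mu$ on $\R^N$, and above all about
the bi-Kolmogorov operator $A=L^2$. We write $L_p$ for the realization of $L$ in
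$L^p_\mu=L^p(\R^N,d\mu)$ and ask when $D(L_p^k)$ is the weighted Sobolev space $W^{2k,p}_\mu$.
Our standing assumption is

\smallskip\noindent
\textbf{Hypothesis} $(H1)$\quad $\phi\in W^{1,r}_{\rm loc}(\R^N)$ for some $r>N$, $2\le r<\infty$.
\smallskip

\noindent
Addona, Gregorio, Rhandi and Tacelli \cite{AGRT} proved that $D(L)=H^2_\mu$ for $N\ge5$ and that
$D(A)=H^4_\mu$ for $N\ge7$. Besides $(H1)$ (see \cite[Remark 2.1]{AGRT}), they assume upper bounds on
$\frac12\Delta\phi-\frac14|\nabla\phi|^2$, which form their Hypothesis $(H2)$, and that for every $\eps>0$
\begin{equation}\label{old}
|D^2\phi|\le\frac{\eps}{|x|^2}+C_\eps|\nabla\phi|,\qquad
|D^3\phi|\le\frac{\eps}{|x|^3}+C_\eps|\nabla\phi|.
\end{equation}
The second inequality is needed only for $A$.

The second order problem has a longer history. The Gaussian case goes back to \cite{Lun}; for
convex $\phi$ see \cite{DPV}. Metafune, Pr\"uss, Rhandi and Schnaubelt \cite{MPRS} obtained
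$D(L_p)=W^{2,p}_\mu$ for regular $\phi$ such that $|D^2\phi|\le\eps|\nabla\phi|^2+C_\eps$ for
\emph{every} $\eps>0$; see \cite{SY,MS} for extensions. Wang and Zegarlinski \cite{WZ} compare higher
order Sobolev norms with norms defined by $L$ for measures satisfying Adams' condition
$|D^2\phi|\le C(1+|\nabla\phi|)^{2-\eps}$.

Here we determine how large the Hessian may be compared with $|\nabla\phi|^2$. Let $|S|_1$
denote the trace norm of a matrix $S$, that is, the sum of its singular values.

\smallskip\noindent
\textbf{Hypothesis} $(H_\kappa)$\quad There are $R_0,C>0$ such that
$\phi\in W^{2,1}_{\rm loc}(\{|x|>R_0\})$ and
\[
|D^2\phi(x)|_1\le\kappa|\nabla\phi(x)|^2+C\qquad\text{for a.e. }|x|>R_0 .
\]
Fix a smooth $\zeta$ which is $0$ on $B_{R_0+1}$ and $1$ outside $B_{R_0+2}$, and put
\[
\psi=\zeta\phi,\qquad h=(1+|\nabla\psi|^2)^{1/2}.
\]
The smoothness required of $\phi$ is expressed by an inequality for the Lebesgue measure.

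\smallskip\noindent
\textbf{Condition} $(M_{k,p})$\quad $\phi\in W^{2k-1,p}_{\rm loc}(\R^N)$ and, for $|\alpha|=2k-2$,
\[
\|\nabla D^\alpha\phi\cdot\nabla v\|_{L^p}\le C\big(\|D^{2k}v\|_{L^p}+\|h^{2k}v\|_{L^p}\big),
\qquad v\in C_c^\infty(\R^N).
\]
It holds, for instance, if $|D^{2k-1}\phi|\le Ch^{2k-1}$. Our main result, Theorem \ref{main}, says that
in every dimension
\[
D(L_p^k)=W^{2k,p}_\mu\iff(M_{k,p}),\qquad\text{provided that}\quad
\kappa<\kappa_{k,p}:=\frac{\min\{1,p-1\}}{(2k-1)p-1}.
\]
This covers all $1<p<\infty$ when $k\ge2$, and $1<p\le2$ when $k=1$. By Theorem \ref{optimal} the
equivalence fails at $\kappa=\kappa_{k,p}$, for all $N,k,p$. In the remaining case $k=1$, $p>2$ we prove
the equivalence only for $\kappa<1/(2p-3)$. There the optimal constant lies between $1/(2p-3)$ and
$1/(p-1)$, and we do not determine it. The constant $\kappa$ plays the part that $\gamma$ has in the
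condition $|\nabla V|\le\gamma V^{3/2}$ of the separation theory of Schr\"odinger operators \cite{EG}.

In particular $D(L)=H^2_\mu$ whenever $\kappa<1$, and for $\kappa<1/5$ the equality $D(A)=H^4_\mu$ is
equivalent to $(M_{2,2})$. Both domain theorems of \cite{AGRT} follow, without $(H2)$. The same
hypothesis is also unnecessary for the weighted Rellich inequality of \cite{AGRT}, whose $H^1_\mu$
remainder we replace by an $L^2_\mu$ remainder.

Section \ref{s:op} collects basic facts, and Section \ref{s:rel} treats the Rellich inequality.
The core of the paper is Section \ref{s:grad}, where we prove weighted gradient estimates for the
resolvent. They rest on a Rellich--Pohozaev identity for $p=2$, on interpolation with an $L^1$ estimate
for $p<2$, and on a combination of the Rellich--Pohozaev and Bochner identities for $p>2$.
Section \ref{s:dom} contains the main theorem and its optimality, and Section \ref{s:bi} specializes
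it to $A$.

\section{The Kolmogorov operator}\label{s:op}

We work with real functions. The norms of $L^p(dx)$ and $L^p_\mu$ are $\|\cdot\|_p$ and
$\|\cdot\|_{p,\mu}$, and $\dm V=\operatorname{div}V-V\cdot\nabla\phi$. By $(H1)$, $\mu$ is positive and
locally H\"older continuous of order $1-N/r$. Hence $C_c^\infty(\R^N)$ is dense in each $W^{m,p}_\mu$.

The operator $L$ is the self-adjoint operator associated with the Dirichlet form
$\int|\nabla u|^2d\mu$ on $H^1_\mu$. The space $C_c^\infty(\R^N)$ is a core for it, see
\cite[Corollary 3.7]{ALM} and \cite[Section 2]{AGRT}. The resolvent $G=(1-L)^{-1}$ is symmetric and
contractive on $L^p_\mu$ for $1\le p\le\infty$, and $D(L_p^k)=G^kL^p_\mu$. In particular, if $v\in D(L)$
and $v,Lv\in L^p_\mu$, then $v\in D(L_p)$.

Testing with cut-off functions $\eta(x/n)$ gives the following rule. If $V\in L^1_\mu$, $F_1\ge0$ and
$F_2\in L^1_\mu$, then
\begin{equation}\label{rule}
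\dm V\ge F_1-F_2\quad\Longrightarrow\quad\int F_1\,d\mu\le\int F_2\,d\mu .
\end{equation}

Assume now $(H_\kappa)$. The function $(1+|\nabla\phi|^2)^{-1/2}$ has bounded gradient in
$\{|x|>R_0\}$. It cannot vanish at a point $x_0$ there, since $|x-x_0|^{-1}\notin L^r_{\rm loc}$.
Thus $\phi\in W^{2,\infty}_{\rm loc}(\{|x|>R_0\})$, the inequality
\[
|D^2\psi|_1\le\kappa h^2+C
\]
holds on all of $\R^N$, and $1/h$ is Lipschitz continuous.

Put $t_x=\delta_0/h(x)$, with $\delta_0\le1/10$ so small that $h(x)/2\le h\le2h(x)$ on $B(x,6t_x)$.
For a function $u$ write $u_x(y)=u(x+t_xy)$. Then
\[
\sup_x\|\nabla\phi_x\|_{L^r(B_6)}<\infty ,
\]
so the oscillations of $\phi$ and $\psi$ on $B(x,6t_x)$ are bounded uniformly in $x$. By Vitali's
lemma there is a locally finite set of points $x_i$ such that the balls $B(x_i,t_{x_i}/2)$ cover
$\R^N$ and the balls $B(x_i,6t_{x_i})$ have bounded overlap. Uniform estimates for the functions
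$u_{x_i}$ can therefore be scaled back and summed, with any weight $h^ae^{s\psi}\mu$. We call this
procedure \emph{localization}.

Let $m=2k$, $1\le\rho\le6$ and $\phi\in W^{m-1,p}_{\rm loc}$. Then $(M_{k,p})$ is equivalent to
\begin{equation}\label{Mloc}
\|(D^{m-2}\nabla\phi_x)\cdot\nabla v\|_p\le C\|D^mv\|_p,\qquad v\in C_c^\infty(B_\rho),\ x\in\R^N .
\end{equation}
One implication follows from Poincar\'e's inequality. The other follows from a partition of unity
subordinate to the balls $B(x_i,t_{x_i})$ and the interpolation inequality for intermediate
derivatives.

\section{Weighted Rellich's inequality}\label{s:rel}

The result of this section is not used later. Put $\Lambda=N(N-4)/4$.

\begin{theorem}\label{rellich}
Assume $N\ge5$ and $(H1)$. There is $C>0$ such that
\[
\Lambda^2\int\frac{u^2}{|x|^4}\,d\mu\le\int|Lu|^2d\mu+C\int u^2d\mu,\qquad u\in D(L),
\]
and $\Lambda^2$ cannot be replaced by a larger constant.
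\end{theorem}

\begin{proof}
We start from a known form of the Euclidean deficit, cf.\ \cite{TZ}. For $v\in C_c^\infty(B_1)$ and
$z=|x|^{(N-4)/2}v$, integration by parts gives
\[
\mathcal D(v):=\int\Big(|\Delta v|^2-\Lambda^2\frac{v^2}{|x|^4}\Big)dx
=\int\Big(\Delta v+\Lambda\frac{v}{|x|^2}\Big)^2dx+2\Lambda\int|x|^{2-N}|\nabla z|^2dx .
\]
Hardy's inequality $\int|x|^{\eps-N}z^2\le4\eps^{-2}\int|x|^{\eps+2-N}|\nabla z|^2$ then yields
\begin{equation}\label{deficit}
\int|x|^\eps\big(|\Delta v|^2+|x|^{-4}v^2\big)dx\le C_\eps\mathcal D(v),\qquad\eps>0 .
\end{equation}
Define $s\in(1,2)$ by $2/s=1+1/N-1/r$, and fix $\eps<\min\{1-N/r,\,N(2-s)/s\}$. Let
$v\in C_c^\infty(B_\rho)$; below, $o(1)$ refers to $\rho\to0$ and is uniform in $v$. By H\"older's
inequality and \eqref{deficit}, $\|\Delta v\|_s^2\le o(1)\mathcal D(v)$. By the H\"older, Sobolev and
Calder\'on--Zygmund inequalities, $\|\nabla\phi\cdot\nabla v\|_{s'}\le C\|\Delta v\|_s$. Since $s'>2$,
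\[
\int\big||Lv|^2-|\Delta v|^2\big|dx\le o(1)\mathcal D(v).
\]
Using $|\mu(x)-\mu(0)|\le C|x|^{1-N/r}$ and \eqref{deficit} once more, we find
\[
\int\Big((1-|x|)|Lv|^2-\Lambda^2\frac{v^2}{|x|^4}\Big)d\mu=(\mu(0)+o(1))\mathcal D(v).
\]
Fix $\rho$ so small that this is nonnegative.

Take $v=\eta u$, where $u\in C_c^\infty(\R^N)$, $\eta\in C_c^\infty(B_\rho)$, $0\le\eta\le1$ and $\eta=1$
on $B_{\rho/2}$. Then $Lv=\eta Lu+g$, where $g=2\nabla\eta\cdot\nabla u+uL\eta$ is supported in
$B_\rho\setminus B_{\rho/2}$. On this annulus $(1-|x|)(1+\rho/4)\le1-|x|/2$, so Young's inequality gives
\[
\Lambda^2\int\frac{u^2}{|x|^4}d\mu\le\int_{B_\rho}\Big(1-\frac{|x|}2\Big)|Lu|^2d\mu+C\int(g^2+u^2)d\mu .
\]
By the Sobolev and Caccioppoli inequalities, for every $\tau>0$,
\[
\int g^2d\mu\le C\int_{B_\rho\setminus B_{\rho/2}}(u^2+|\nabla u|^2)d\mu
\le\tau\int_{|x|>\rho/4}|Lu|^2d\mu+C_\tau\int u^2d\mu .
\]
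A small $\tau$ proves the inequality on a core, hence on $D(L)$.

Finally, suppose that the inequality holds with $c$ in place of $\Lambda^2$. Apply it to $u(\cdot/t)$ and
let $t\to0$. Since $t(\nabla\phi)(t\,\cdot)\to0$ in $L^r_{\rm loc}$, we obtain the classical Rellich
inequality with constant $c$. Thus $c\le\Lambda^2$.
\end{proof}

\section{Weighted gradient estimates}\label{s:grad}

In this section $(H1)$ and $(H_\kappa)$ are in force. For $\sigma>0$ put
\[
X=h^{\sigma-2}\nabla\psi,\qquad e=\nabla\psi/h .
\]
Then $DX=h^{\sigma-2}(I+(\sigma-2)e\otimes e)D^2\psi$, and the matrix in parentheses has operator norm at
most $\max\{1,\sigma-1\}$. Moreover $X\cdot\nabla\phi\ge h^\sigma-Ch^{\sigma-2}$. Consequently, for some
$c>0$,
\begin{equation}\label{X}
X\cdot\nabla\phi-|DX|_1\ge ch^\sigma-C\qquad\text{if}\quad\kappa\max\{1,\sigma-1\}<1 .
\end{equation}
A first consequence is a version of Adams' inequality, see \cite{Adams,WZ}.

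\begin{lemma}\label{hardy}
Let $1<p<\infty$, let $l\ge1$ be an integer, and let $\kappa\max\{1,lp-1\}<1$. Then
$\|h^jv\|_{p,\mu}\le C\|v\|_{W^{j,p}_\mu}$ for $0\le j\le l$ and $v\in C_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Integrate $\dm(|v|^pX)$ with $\sigma=jp$, $j\ge1$. By \eqref{X} and Young's inequality,
$\|h^jv\|_{p,\mu}\le C(\|h^{j-1}\nabla v\|_{p,\mu}+\|v\|_{p,\mu})$. Now iterate.
\end{proof}

In the rest of the section $f$ is bounded with compact support, and
\[
u=Gf,\qquad w=\nabla u,\qquad U=(u^2+|w|^2)^{1/2},\qquad\Omega=\{|x|>R_0+3\}.
\]
We have $u\in H^1_\mu\cap L^\infty$, and $u\in W^{2,q}_{\rm loc}(\{|x|>R_0\})$ for all $q<\infty$. Our aim is
the estimate
\begin{equation}\label{grad}
\int_\Omega h^\sigma U^p\,d\mu\le C\int_{\R^N} h^{\sigma-p}|f|^p\,d\mu
\end{equation}
with $C$ independent of $f$.

\subsection{The case $p=2$ and interpolation}

\begin{lemma}\label{L2}
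Let $\sigma\ge2$ and $\kappa(\sigma-1)<1$. For all sufficiently small $|s|$,
\[
\int h^\sigma U^2e^{s\psi}d\mu\le C\int h^{\sigma-2}f^2e^{s\psi}d\mu .
\]
\end{lemma}

\begin{proof}
Consider the Rellich--Pohozaev field $V=2(X\cdot w)w-U^2X$, which satisfies $|V|\le3h^{\sigma-1}U^2$.
Since $Lu=u-f$,
\[
\dm V=2(DX\,w)\cdot w-U^2\dm X-2fX\cdot w .
\]
Where $w\neq0$ let $\xi=w/|w|$. The matrix $I-2\xi\otimes\xi$ is orthogonal, so
\[
2(DX\,w)\cdot w-|w|^2\tr DX=-|w|^2\tr\big((I-2\xi\otimes\xi)DX\big)\ge-|w|^2|DX|_1 .
\]
Together with \eqref{X} this gives
\begin{equation}\label{poh}
\dm V\ge ch^\sigma U^2-CU^2-Ch^{\sigma-2}f^2 .
\end{equation}
The same holds for every exponent $\sigma'\in(0,\sigma]$. By \eqref{rule}, $h^{\sigma'-1}U^2\in L^1_\mu$
then implies $h^{\sigma'}U^2\in L^1_\mu$. Starting from $U\in L^2_\mu$ we reach
$h^\sigma U^2\in L^1_\mu$ in finitely many steps.

Let $\chi=e^{s\psi_n}$, where $\psi_n$ is $\psi$ truncated at $\pm n$. Then $|\nabla\chi|\le|s|h\chi$.
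For small $|s|$, \eqref{poh} and \eqref{rule} for the field $\chi V$ give
\[
\int h^\sigma U^2\chi\,d\mu\le C\int U^2\chi\,d\mu+C\int h^{\sigma-2}f^2\chi\,d\mu .
\]
Testing $u-Lu=f$ with $u\chi$ gives
$\int U^2\chi\,d\mu\le\int f^2\chi\,d\mu+|s|\int hU^2\chi\,d\mu$.
The constants do not depend on $n$ or $s$. For small $|s|$ we absorb the last term and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{interp}
Let $\sigma\ge p$. Then \eqref{grad} holds in each of the following cases:
\begin{itemize}
\item[(i)] $1<p\le2$ and $\kappa(\sigma-1)<p-1$;
\item[(ii)] $2<p<\infty$ and $\kappa(\sigma+p-3)<1$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $\kappa<1$. Let $\chi=e^{\eps\psi}$. By \eqref{X} with $\sigma=2$, for all small $\eps>0$,
\[
(1-L)\chi=\big(1+\eps(\nabla\phi\cdot\nabla\psi-\Delta\psi)-\eps^2|\nabla\psi|^2\big)\chi\ge c_\eps h^2\chi
\]
with $c_\eps>0$. Suppose that $|f|\le c_\eps h^2\chi$, and put $v=(\pm u-\chi)^+\in L^2_\mu$. Testing with
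$\eta^2v$, $\eta\in C_c^\infty$, gives $\int\eta^2v^2d\mu\le\int|\nabla\eta|^2v^2d\mu$, and hence $v=0$.
This proves the first of the estimates
\[
\|\chi^{-1}u\|_\infty\le C\|h^{-2}\chi^{-1}f\|_\infty,\qquad\|h^2\chi u\|_{1,\mu}\le C\|\chi f\|_{1,\mu},
\]
and the second follows by the symmetry of $G$.

If $B(x,t_x)$ meets $\Omega$, then $|\nabla\phi_x|\le1$ on $B_6$. For $1\le q\le\infty$ the interior
gradient estimate for operators with bounded coefficients reads
\[
\|\nabla u_x\|_{L^q(B_1)}\le C\big(t_x^2\|f_x\|_{L^q(B_2)}+\|u_x\|_{L^q(B_2)}\big).
\]
By localization, the inequality
\begin{equation}\label{family}
\|h^ae^{s\psi}U\|_{L^q_\mu(\Omega)}\le C\|h^{a-1}e^{s\psi}f\|_{q,\mu}
\end{equation}
holds for $(1/q,a,s)=(1,1,\eps)$ and for $(1/q,a,s)=(0,-1,-\eps)$. By Lemma \ref{L2} it also holds for
$(1/2,\sigma_2/2,s)$, whenever $\sigma_2\ge2$, $\kappa(\sigma_2-1)<1$ and $|s|$ is small. This settles $p=2$.

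The map $f\mapsto(u,\nabla u)$ is linear. So, by the Riesz--Thorin theorem with change of weights
\cite{Stein}, the set of triples $(1/q,a,s)$ for which \eqref{family} holds is convex. If $p<2$, use the
first triple and $\sigma_2=1+(\sigma-1)/(p-1)$. If $p>2$, use the second triple and $\sigma_2=\sigma+p-2$.
For small $\eps$ we can choose the parameter $s$ at $q=2$ so that the segment passes through
$(1/p,\sigma/p,0)$. This triple is \eqref{grad}.
\end{proof}

\subsection{The case $p>2$}

Part (ii) does not reach the optimal constant. To do so we need an algebraic inequality. For $p>2$ and
$\beta>0$ set
\[
q=\frac1{p-1},\qquad\theta=p(1-q),\qquad a_1=1+q,\qquad a_2=\theta\,\frac{\beta+1}{\beta}.
\]
Note that $\theta=p-a_1=(p-2)a_1=(p-1)(1-q^2)$. For vectors $e,\xi$ and symmetric matrices $S,H$, write
$c=e\cdot\xi$ and $y=H\xi$, and define
\begin{align*}
E={}&|e|^2-\tr S-\beta\,Se\cdot e-p\,y\cdot e\\
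&+a_1\big(S\xi\cdot\xi+\beta c\,Se\cdot\xi+y\cdot e+(p-2)c\,y\cdot\xi\big)\\
&+a_2\big(|H|^2+(p-2)|y|^2+S\xi\cdot\xi+\beta\,Se\cdot y\big),
\end{align*}
where $|H|$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{alg}
Let $p>2$, $\beta\ge2p$ and $0<\tau<1$. There is $c_0>0$ such that $E\ge c_0(1+|H|^2)$ whenever
$|e|=|\xi|=1$ and $(\beta+1)|S|_1\le\tau$.
\end{lemma}

\begin{proof}
We first show that $E\ge0$ if $T=(\beta+1)S$ satisfies $|T|_1\le1$. Put $a=e-c\xi$, $z=Te$ and
$z_1=z\cdot\xi$. The terms of $E$ which are linear in $y$ add up to $\theta(z-a)\cdot y$. The quadratic
terms are at least $a_2(p-1)|y|^2$. Minimizing in $y$ we get
\begin{equation}\label{lower}
(\beta+1)E\ge1-\tr T+\Big(p+\frac\theta\beta\Big)T\xi\cdot\xi+\beta Q,
\end{equation}
where
\[
Q=1-z\cdot a+qcz_1-\frac{1-q^2}4|z-a|^2 .
\]
The right-hand side of \eqref{lower} is concave in $T$. It is therefore enough to consider the extreme
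points $T=\pm n\otimes n$, $|n|=1$. Since $a\perp\xi$ and $|a|^2=1-c^2$,
\[
Q=\frac{1-|z|^2}2+\frac{1+q^2}4|z-z_1\xi-a|^2+\Big[\frac{1+q^2}4z_1^2+qcz_1+\frac{c^2}2\Big].
\]
The bracket is at least $\frac{1-q}8(z_1-c)^2$. Indeed, eight times the difference is the quadratic form
\[
(1+q+2q^2)z_1^2+2(1+3q)cz_1+(3+q)c^2,
\]
whose determinant is $2(1-q)^2(1+q)>0$. Hence
\[
Q\ge\frac{1-|z|^2}2+\frac{1-q}8|z-e|^2\ge0 .
\]
This settles $T=n\otimes n$. If $T=-n\otimes n$, then $z\cdot e=-|z|^2$. So $|z-e|^2=1+3|z|^2$ and
$Q\ge(1-q)/2$. The right-hand side of \eqref{lower} is then at least
\[
2-p-\frac\theta\beta+\frac{\beta(1-q)}2=(1-q)\Big(\frac\beta2-(p-1)-\frac p\beta\Big)\ge0 .
\]

Finally, $E$ is affine in $S$. If $(\beta+1)|S|_1\le\tau$, then
$E(S)=\tau E(S/\tau)+(1-\tau)E(0)\ge(1-\tau)E(0)$. Because $\theta^2\le a_2(p-1)$,
\[
E(0)=1-\theta\,a\cdot y+a_2\big(|H|^2+(p-2)|y|^2\big)\ge\tfrac12+\tfrac12a_2|H|^2 .\qedhere
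\]
\end{proof}

\begin{proposition}\label{sharp}
If $p>2$, $\sigma\ge3p$ and $\kappa(\sigma-1)<1$, then \eqref{grad} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{interp}(ii), \eqref{grad} holds for all exponents in $[p,\sigma-p+2]$, and
$\sigma-p+2\ge2p+2$. So it suffices to prove the following step: if $\sigma\ge2p+2$, $\kappa(\sigma-1)<1$
and \eqref{grad} holds for $\sigma-1$, then it holds for $\sigma$.

Put $\beta=\sigma-2$, $F=Lu=u-f$, $\Omega'=\{|x|>R_0+4\}$ and
\[
Z=h^{\sigma-1}U^p+h^{\sigma-1-p}|D^2u|^p+h^{\sigma-p}|F|^p .
\]
Localize the interior $W^{2,p}$ estimate for $u_x$ minus its mean value. With Poincar\'e's inequality and
\eqref{grad} for $\sigma-1$, this gives
\begin{equation}\label{Z}
\int_{\Omega'}Z\,d\mu\le C\int h^{\sigma-p}|f|^pd\mu .
\end{equation}
In $\Omega'$, where $\phi=\psi$, consider the field
\[
V=h^\beta|w|^{p-2}\Big(-|w|^2\nabla\phi+a_1(\nabla\phi\cdot w)w+a_2(D^2u\,w-Fw)\Big).
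\]
By Young's inequality, $|V|\le CZ$. We have $\nabla h=D^2\phi\,e$ and $\dm w=F$, and Bochner's identity reads
\[
\dm(D^2u\,w-Fw)=|D^2u|^2+D^2\phi\,w\cdot w-F^2 .
\]
Where $w\ne0$ put
\[
\xi=\frac w{|w|},\qquad S=\frac{D^2\phi}{h^2},\qquad H=\frac{D^2u}{h|w|},\qquad g=\frac F{h|w|}.
\]
The three terms of $V$ produce the three lines of $E$, and we obtain
\begin{equation}\label{divV}
\dm V=h^\sigma|w|^p\Big(E+a_1cg-a_2g\big(g+(p-2)y\cdot\xi+\beta\,Se\cdot\xi\big)\Big),
\end{equation}
with right-hand side $0$ where $w=0$. To justify \eqref{divV} in the sense of distributions, first take
$u$ smooth and replace $|w|^{p-2}$ by $(|w|^2+\eps)^{(p-2)/2}$. The resulting identity contains no third
derivatives, so it extends to our $u$ by mollification. Then let $\eps\to0$ by dominated convergence.

Fix $\tau\in(\kappa(\beta+1),1)$. We have $|e|^2=1-h^{-2}$ and $|S|_1\le\kappa+Ch^{-2}$. Replacing $e$ by
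$e/|e|$ changes $E$ by $O(h^{-2})(1+|H|)$. By Lemma \ref{alg} there is therefore $h_0$ such that
$E\ge\frac{c_0}2(1+|H|^2)$ where $h\ge h_0$. At these points \eqref{divV} and Young's inequality give
\[
\dm V\ge h^\sigma|w|^p\Big(\frac{c_0}4-Cg^2\Big)\ge\frac{c_0}8h^\sigma|w|^p-Ch^{\sigma-p}|F|^p .
\]
Where $h<h_0$, both $|\dm V|$ and $h^\sigma|w|^p$ are at most $CZ$. Also, by \eqref{X},
$\dm(-|u|^pX)\ge c_1h^\sigma|u|^p-CZ$ for some $c_1>0$. Altogether, for some $c_2>0$,
\[
\dm(V-|u|^pX)\ge c_2h^\sigma U^p-CZ,\qquad\big|V-|u|^pX\big|\le CZ\qquad\text{in }\Omega' .
\]
Multiply this field by a cut-off function supported in $\Omega'$ and equal to $1$ outside $B_{R_0+5}$.
Then \eqref{rule} and \eqref{Z} give the required bound outside $B_{R_0+5}$. On $\Omega\cap B_{R_0+5}$
the function $h$ is bounded, and \eqref{grad} for $\sigma-1$ applies.
\end{proof}

\section{Domain characterization}\label{s:dom}

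We first need a local regularity result. It belongs to the circle of ideas of Sobolev multipliers and
trace inequalities \cite{MSh}. Note that $K$ is not assumed to be small.

\begin{proposition}\label{local}
Let $m\ge2$, $1<p<\infty$ and $\phi\in W^{m-1,p}_{\rm loc}(B_5)$. Put $b=\nabla\phi$ and assume
$\|b\|_{L^r(B_5)}\le K$. Suppose that one of the inequalities
\[
(a)\ \ \|(D^{m-2}b)\cdot\nabla v\|_p\le K\|D^mv\|_p,\qquad
(b)\ \ \|D^{m-2}(b\cdot\nabla v)\|_p\le K\|D^mv\|_p
\]
holds for all $v\in C_c^\infty(B_5)$. Then, with constants depending only on $K,m,p,r,N$:
\begin{itemize}
\item[(i)] Both inequalities hold for $v\in C_c^\infty(B_3)$, and so do their analogues of every order
$m'\in\{2,\dots,m\}$.
\item[(ii)] Assume $(a)$ on $B_5$. If $0\le\lambda\le1$, $f\in C^\infty(\overline{B_3})$, and
$u\in H^1(B_3)\cap L^\infty(B_3)$ is a weak solution of $\lambda u-Lu=f$, then $u\in W^{m,p}(B_1)$ and
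\[
\|u\|_{W^{m,p}(B_1)}\le C\big(\|f\|_{W^{m-2,p}(B_3)}+\|u\|_{L^p(B_3)}\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $l=m-1$, $\delta=(1-N/r)/l$ and $F_j=|D^j\phi|\mathbf 1_{B_3}$ for $1\le j\le l$.

(i) Let $x\in B_4$ and $t\le1/4$. Test $(a)$ or $(b)$ with $(y_i-x_i)\eta((y-x)/t)$, where
$\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. This gives $\|D^l\phi\|_{L^p(B(x,t))}\le Ct^{N/p-l}$.
Since $|\phi-\phi(x)|\le Ct^{1-N/r}$ on $B(x,t)$, the interpolation inequality gives
$\|D^j\phi\|_{L^p(B(x,t))}\le Ct^{N/p-j+\delta}$ for $1\le j<l$.

Let $M_tg(x)$ be the mean value of $|g|$ on $B(x,t)$. By Jensen's inequality and Fubini's theorem, for
$0<t\le12$,
\begin{equation}\label{trace}
\|F_lM_tg\|_p\le Ct^{-l}\|g\|_p,\qquad\|F_jM_tg\|_p\le Ct^{\delta-j}\|g\|_p\quad(j<l).
\end{equation}
Let $B\subset B_3$ be a ball of radius $\rho$ and let $v\in C_c^\infty(B)$. Sobolev's representation formula
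gives
\begin{equation}\label{repr}
|v(x)|\le C\int_B\frac{|D^jv(y)|}{|x-y|^{N-j}}dy\le C\sum_tt^jM_t(D^jv)(x),\qquad x\in B,
\end{equation}
where $t$ runs through $2\rho,\rho,\rho/2,\dots$. Hence
\begin{equation}\label{small}
\|F_jv\|_p\le C\rho^\delta\|D^jv\|_p\quad(j<l),\qquad\|F_jv\|_p\le C\rho\|D^{j+1}v\|_p\quad(j\le l).
\end{equation}
By Leibniz' rule,
\begin{equation}\label{leib}
\|D^{m-2}(b\cdot\nabla v)-(D^{m-2}b)\cdot\nabla v\|_p\le C\sum_{j<l}\|F_jD^{m-j}v\|_p
\le C\rho^\delta\|D^mv\|_p .
\end{equation}
This proves (i) at order $m$. At order $m'<m$ every Leibniz term is covered by the first inequality in
\eqref{small}.

(ii) Assume first that $\phi$ is smooth, and let $v\in C_c^\infty(B)$ as above. Let $\Gamma$ be the
fundamental solution of $\Delta$, and write $v=v_0+v_1$ with
\[
v_0=\Gamma*Lv,\qquad v_1=\Gamma*(b\cdot\nabla v).
\]
Apply $(a)$ to the product of $v_0$ with a fixed function in $C_c^\infty(B_4)$ equal to $1$ on $B_3$. By
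the Calder\'on--Zygmund inequality,
\[
\|(D^{m-2}b)\cdot\nabla v_0\|_{L^p(B)}\le C\|v_0\|_{W^{m,p}(B_4)}\le C\|D^{m-2}Lv\|_p .
\]
To treat $v_1$, note that H\"older's inequality on $B(x,t)\cap B(y,\tau)$ yields
\[
M_t(F_1M_\tau g)\le C\min\{t,\tau\}^{-N/r}M_{t+\tau}g .
\]
Using $|\nabla\Gamma(x)|\le C|x|^{1-N}$ and \eqref{repr} for $\nabla v$, we get on $B$
\[
|\nabla v_1|\le C\sum_{t,\tau}t\,\tau^l\min\{t,\tau\}^{-N/r}M_{t+\tau}(D^mv).
\]
Since $t\tau^l(t+\tau)^{-l}\le\min\{t,\tau\}$, it follows from \eqref{trace} that
\[
\|F_l\nabla v_1\|_{L^p(B)}\le C\sum_{t,\tau}\min\{t,\tau\}^{1-N/r}\|D^mv\|_p\le C\rho^{1-N/r}\|D^mv\|_p .
\]
Combining these bounds with \eqref{leib},
\[
\|D^mv\|_p\le C\|D^{m-2}\Delta v\|_p\le C\|D^{m-2}Lv\|_p+C\rho^\delta\|D^mv\|_p .
\]
So there is $\rho_0>0$ such that $\|D^mv\|_p\le C\|D^{m-2}Lv\|_p$ whenever $\rho\le\rho_0$.

Now let $\rho\le\rho_0$ and $B(x,2\rho)\subset B_2$. Take $v=\eta u$, where $\eta$ is a standard cut-off
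function between $B(x,\rho/2)$ and $B(x,\rho)$. Then
\[
Lv=\eta(\lambda u-f)+2\nabla\eta\cdot\nabla u+u\Delta\eta-b\cdot(u\nabla\eta).
\]
The second inequality in \eqref{small} and a partition of unity at scale $s\le1/4$ give
\[
\|F_jg\|_p\le C\big(s\|D^{j+1}g\|_p+s^{-j}\|g\|_p\big),\qquad g\in C_c^\infty(B_2).
\]
We use this with $g=D^{l-j}(u\nabla\eta)$ and $s$ a small multiple of $\rho$, and we interpolate the
intermediate derivatives of $u$. For every $\eps>0$ we obtain
\[
\rho^m\|D^mu\|_{L^p(B(x,\rho/2))}\le\eps\rho^m\|D^mu\|_{L^p(B(x,\rho))}
+C_\eps\big(\|f\|_{W^{m-2,p}(B_3)}+\|u\|_{L^p(B_3)}\big).
\]
The supremum $\Sigma$ of the left-hand side over all such $(x,\rho)$ is finite. Covering $B(x,\rho)$ by
balls of radius $\rho/4$ bounds the first term on the right by $C\eps\Sigma$. Absorbing it proves (ii)
for smooth $\phi$.

So far the hypotheses were used only in $B_{9/2}$. There they hold, with the same $K$, for the
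mollifications $\phi_n$ of a general $\phi$, by Minkowski's inequality. Let $u_n\in u+H^1_0(B_3)$ solve the
equation with $\phi_n$ in place of $\phi$. In divergence form the coefficients $e^{-\phi_n}$ converge
uniformly. Hence $u_n\to u$ in $H^1(B_3)$, and $(u_n)$ is bounded in $L^\infty(B_3)$ by the weak maximum
principle. So $u_n\to u$ in $L^p(B_3)$, and the estimate passes to the limit.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $N\ge1$, $k\ge1$ and $1<p<\infty$. Assume $(H1)$ and $(H_\kappa)$ with
\[
\kappa<\kappa_{k,p}=\frac{\min\{1,p-1\}}{(2k-1)p-1}.
\]
If $k=1$ and $p>2$, assume moreover that $\kappa<1/(2p-3)$. Then
\[
D(L_p^k)=W^{2k,p}_\mu(\R^N)
\]
if and only if $(M_{k,p})$ holds. In that case the two norms are equivalent.
\end{theorem}

\begin{proof}
Put $m=2k$. The last assertion follows from the closed graph theorem.

\emph{Sufficiency.} By \eqref{Mloc} and Proposition \ref{local}(i), $(M_{k,p})$ implies $(M_{j,p})$ for
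$j\le k$. The assumption on $\kappa$ also passes from $k$ to $j\le k$. As $D(L_p^k)=G^kL^p_\mu$, it is
therefore enough to show that $1-L_p$ maps $W^{m,p}_\mu$ onto $W^{m-2,p}_\mu$. Lemma \ref{hardy} applies
with $l=m-1$. By Propositions \ref{interp} and \ref{sharp}, \eqref{grad} holds with $\sigma=(m-1)p$.

Let $v\in C_c^\infty(\R^N)$. Apply Proposition \ref{local}(i) for $\phi_x$ to a cut-off of $v_x$ minus its
mean value on $B_3$. Localization and Lemma \ref{hardy} give
\[
\|\nabla\phi\cdot\nabla v\|_{W^{m-2,p}_\mu}\le C\sum_{i=1}^m\|h^{m-i}D^iv\|_{p,\mu}\le C\|v\|_{W^{m,p}_\mu}.
\]
Since $L_p$ is closed, it follows by density that $W^{m,p}_\mu\subset D(L_p)$ and that $L_p$ maps this
space into $W^{m-2,p}_\mu$.

Next let $f\in C_c^\infty(\R^N)$ and $u=Gf$. For any constant $c$, the function $u_x-c$ solves the equation
of Proposition \ref{local}(ii) for $\phi_x$, with $\lambda=t_x^2$ and right-hand side $t_x^2(f_x-c)$. If
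$B(x_i,3t_{x_i})\subset\Omega$, take for $c$ the mean value of $u_{x_i}$ on $B_3$ and use Poincar\'e's
inequality. For the finitely many other indices take $c=0$. Localization yields
\[
\|u\|_{W^{m,p}_\mu}\le C\Big(\sum_{i=0}^{m-2}\|h^{m-2-i}D^if\|_{p,\mu}
+\|h^{m-1}U\|_{L^p_\mu(\Omega)}+\|u\|_{p,\mu}\Big).
\]
By \eqref{grad} the middle term is at most $C\|h^{m-2}f\|_{p,\mu}$, and $\|u\|_{p,\mu}\le\|f\|_{p,\mu}$.
Lemma \ref{hardy} now gives $\|Gf\|_{W^{m,p}_\mu}\le C\|f\|_{W^{m-2,p}_\mu}$. By density $G$ maps
$W^{m-2,p}_\mu$ into $W^{m,p}_\mu$, as required.

\emph{Necessity.} Suppose that $D(L_p^k)=W^{m,p}_\mu$. Fix $x$, and put $t=t_x$ and $P=1-t^2L_p$. No
constant below depends on $x$. Since $\|P^{-1}\|\le1$, and by the moment inequality for generators of
contraction semigroups, $\|P^ku\|_{p,\mu}$ is comparable to $\|u\|_{p,\mu}+t^m\|L_p^ku\|_{p,\mu}$.
Fix $\eta\in C_c^\infty(B_6)$ with $\eta=1$ on $B_5$, and let $Ju=(\mu(x)t^N)^{1/p}\eta u_x$. Then
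\[
\|Ju\|_p\le C\|u\|_{p,\mu},\qquad
\|Ju\|_{W^{m,p}}\le C\big(\|u\|_{p,\mu}+t^m\|D^mu\|_{p,\mu}\big)\le C\|P^ku\|_{p,\mu}.
\]
The operator $-P$ generates a symmetric semigroup which is contractive on all $L^q_\mu$. By \cite{Cow},
$\|P^{is}\|_{L^p_\mu\to L^p_\mu}\le C_pe^{\pi|s|}$ for $s\in\R$. Hence
$[L^p_\mu,D(P^k)]_{1-1/k}=D(P^{k-1})$ with uniform constants \cite[Theorem 1.15.3]{Tri}. Complex
interpolation gives
\[
\|Ju\|_{W^{m-2,p}}\le C\|P^{k-1}u\|_{p,\mu},\qquad u\in D(P^{k-1}),
\]
which is trivial for $k=1$. Take $u=Pv$ with $v\in C_c^\infty(B(x,5t))$. We get
\[
\|(1-\Delta+\nabla\phi_x\cdot\nabla)Jv\|_{W^{m-2,p}}\le C\|P^kv\|_{p,\mu}
\le C\big(\|v\|_{p,\mu}+t^m\|v\|_{W^{m,p}_\mu}\big)\le C\|Jv\|_{W^{m,p}} .
\]
Here $Jv$ is an arbitrary element of $C_c^\infty(B_5)$. Choosing it locally linear shows that
$\phi_x\in W^{m-1,p}_{\rm loc}(B_5)$. Moreover $\phi_x$ satisfies inequality $(b)$ of Proposition
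\ref{local}. Part (i) of that proposition gives \eqref{Mloc}, which is $(M_{k,p})$.
\end{proof}

\subsection{Optimality of the constant}

Rellich and Calder\'on--Zygmund inequalities with power weights are known to fail at exceptional
exponents \cite{CM,MSS}. We build a smooth density which reproduces such a power over longer and longer
ranges of scales.

\begin{theorem}\label{optimal}
Let $N\ge1$, $k\ge1$, $1<p<\infty$ and $\kappa=\kappa_{k,p}$. There is a probability density $e^{-\phi}$,
with $\phi\in C^\infty(\R^N)$, which satisfies $(H_\kappa)$ and $|D^j\phi|\le C_jh^j$ for all $j\ge1$, hence
also $(M_{k,p})$, but for which $D(L_p^k)\ne W^{2k,p}_\mu$.
\end{theorem}

\begin{proof}
Choose a smooth $\varrho_0>0$ on $\R$ with $|\varrho_0'|\le1$ and $\varrho_0(s)=|s|$ for $|s|\ge1$. Let
$\eps_n=e^{-2n}$, and put
\[
\varrho(s)=\eps_n\varrho_0\big((s-n)/\eps_n\big)\qquad\text{for }|s-n|\le1/4,\ n\ge1 .
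\]
Fill the gaps with translates of one fixed function, so that $\varrho$ is smooth on $[1,\infty)$ with
$0<\varrho\le1$ and $|\varrho'|\le1$. Then $|\varrho^{(j)}|\le C_j\varrho^{1-j}$. Let $\Phi$ be smooth and
even, with $\Phi'=1/(\kappa\varrho)$ on $[1,\infty)$. On this half-line
\[
\Phi'\ge1/\kappa,\qquad|\Phi''|\le\kappa(\Phi')^2,\qquad|\Phi^{(j)}|\le C_j(\Phi')^j .
\]
So $\phi(x)=\Phi(x_1)+\frac12\sum_{i\ge2}x_i^2+{\rm const}$ has the stated bounds.

Write $x_1=n\mp t$ with $\eps_n<t<1/4$. There the marginal of $\mu$ is $c_nt^\alpha dt$ with
$\alpha=\pm1/\kappa$, and $L$ acts on functions of $t$ as $\partial_t^2+\frac\alpha t\partial_t$. Let
$m=2k$, $0\ne\vartheta\in C_c^\infty(1,2)$, and for $n\ge2$ set
\[
\gamma=m-\frac{1+\alpha}p,\qquad u_n=t^\gamma\,\vartheta\Big(-\frac{\log t}n\Big).
\]
These functions belong to $D(L_p^k)\cap W^{m,p}_\mu$. We have $t^{(\gamma-m)p+\alpha}=t^{-1}$, and each
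derivative falling on $\vartheta$ gains a factor $1/n$. Therefore, as $n\to\infty$,
\[
\frac{\|u_n\|^p_{W^{m,p}_\mu}}{nc_n}\to|P_1|^p\|\vartheta\|_p^p,\qquad
\frac{\|u_n\|_{p,\mu}^p+\|L^ku_n\|_{p,\mu}^p}{nc_n}\to|P_2|^p\|\vartheta\|_p^p,
\]
where
\[
P_1=\prod_{j=0}^{m-1}(\gamma-j),\qquad P_2=\prod_{j=0}^{k-1}(\gamma-2j)(\gamma-2j-1+\alpha).
\]
If $p\ge2$, choose $\alpha=1/\kappa=(m-1)p-1$. Then $\gamma=1$ and $\alpha>m-2$, so $P_1=0\ne P_2$.
If $p<2$, choose $\alpha=-1/\kappa=-((m-1)p-1)/(p-1)$. Then $\gamma=1-\alpha\ge m$, so $P_2=0\ne P_1$.
In both cases the two norms are not equivalent, and by the closed graph theorem the spaces differ.
\end{proof}

\section{The bi-Kolmogorov operator}\label{s:bi}

The operator $A$ of \cite{AGRT} is associated with the form $\int Lu\,Lv\,d\mu$ on $D(L)$, so that $A=L^2$.
For $p=2$ our results read as follows.

\begin{corollary}\label{cor}
Let $N\ge1$ and assume $(H1)$ and $(H_\kappa)$.
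\begin{itemize}
\item[(i)] If $\kappa<1$, then $D(L)=H^2_\mu(\R^N)$.
\item[(ii)] If $\kappa<1/5$, then $D(A)=H^4_\mu(\R^N)$ if and only if $(M_{2,2})$ holds. For $N\le5$ this
condition is equivalent to
\[
\phi\in H^3_{\rm loc}(\R^N),\qquad\sup_xh(x)^{N-6}\int_{B(x,t_x)}|D^3\phi|^2dy<\infty .
\]
\end{itemize}
The constants $1$ and $1/5$ are optimal in every dimension.
\end{corollary}

\begin{proof}
For $m=p=2$, \eqref{Mloc} follows from the $L^r$ bound on $\nabla\phi_x$ and Sobolev's inequality. So
$(M_{1,2})$ always holds. For $m=4$, $p=2$ and $N\le5$, test \eqref{Mloc} with locally linear functions,
and conversely use $H^3\subset L^\infty$. This shows that \eqref{Mloc} amounts to
$\sup_x\|D^3\phi_x\|_{L^2(B_1)}<\infty$. Now apply Theorems \ref{main} and \ref{optimal}.
\end{proof}

We end with some examples.

\begin{example}
\begin{enumerate}
\item Assume $(H1)$. The first inequality in \eqref{old} implies $(H_\kappa)$ for every $\kappa>0$, so
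$D(L)=H^2_\mu$ in all dimensions. Assume also the second inequality. If $N\ge7$, then $(M_{2,2})$ follows
from $(M_{1,2})$-type Sobolev estimates for the term $|\nabla\phi||\nabla v|$ and from Hardy's inequality
$\||x|^{-3}\nabla v\|_2\le C\|D^4v\|_2$. Thus $D(A)=H^4_\mu$, without Hypothesis $(H2)$ of \cite{AGRT}. If
$N\le5$, then $D(A)=H^4_\mu$ exactly when $\phi\in H^3_{\rm loc}(\R^N)$.

\item Let $N\ge2$ and $\mu=ce^{-|x|^a}$ with $a>0$. Then $D(A)=H^4_\mu$ if and only if $a>3-N/2$ or $a=2$.
Indeed, this is the condition for $\phi\in H^3_{\rm loc}$. When it holds, $D^3\phi\in L^s_{\rm loc}$ for some
$s>\max\{2,N/3\}$ and $|D^3\phi|\le Ch^3$ near infinity, so Sobolev's inequality gives \eqref{Mloc}.

\item Carry out the construction of Theorem \ref{optimal} with any $\kappa\in(0,1/5)$. The resulting
measure has $D(A)=H^4_\mu$, although $|D^2\phi|\le\eps|\nabla\phi|^2+C_\eps$ fails for every $\eps<\kappa$.
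\end{enumerate}
\end{example}

\end{document}
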